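\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[A direct construction of the N\'eron model]{A direct construction of the N\'eron model of a Lagrangian fibration}
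\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi : X \to B$ be a projective Lagrangian fibration between smooth varieties, each fiber of which contains a smooth point of $\pi$. Y.-J.~Kim proved that the family of smooth fibers of $\pi$ and its abelian scheme of translations have N\'eron models over $B$. We give a short and elementary proof of this theorem. A rational map from a smooth $B$-scheme to $X$ solves a differential equation whose coefficients are regular, because they are components of the pullback of the symplectic form. Hence the map is regular near every section on which it is regular. This allows us to glue translates of the smooth locus of $\pi$, and the result is the N\'eron model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Removing the critical points from a minimal elliptic surface without multiple fibers leaves the N\'eron model of its generic fiber, a torsor under the N\'eron model of the Jacobian \cite{Ner64, BLR90}. Kim \cite{Kim24} showed that both N\'eron models continue to exist for Lagrangian fibrations of any dimension, although they need not be separated or of finite type. The purpose of this paper is to prove his theorem directly.

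We work over $\CC$. Let $X$ be a smooth variety with a symplectic form $\sigma \in H^0(X, \Omega^2_X)$. A proper surjection $\pi : X \to B$ with connected fibers is a \emph{Lagrangian fibration} if its general fiber has dimension $\frac12 \dim X$ and $\sigma$ restricts to zero on it. Once a dense open subset $B_0 \subset B$ is fixed, the subscript $0$ denotes the restriction of a space or a morphism over $B_0$. The following notion comes from \cite{Hol19, HMOP23} and is the one used in \cite{Kim24}.

\begin{definition}
A \emph{N\'eron model} of a smooth morphism $T \to B_0$ is a smooth algebraic space $N \to B$, with an identification $N_0 = T$, such that restriction
\[ \Mor_B (Z, N) \longrightarrow \Mor_{B_0} (Z_0, T) \]
is a bijection for all smooth algebraic spaces $Z \to B$.
\end{definition}

\begin{theorem}[{Kim \cite[Theorem 1.2]{Kim24}}] \label{main:Neron}
Let $X$ be a smooth symplectic variety, $B$ a smooth variety, and $\pi : X \to B$ a projective Lagrangian fibration. Write $B_0 \subset B$ for the largest open subset over which $\pi$ is smooth. If no fiber of $\pi$ is nowhere reduced, then:
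\begin{enumerate}
\item The morphism $\pi_0 : X_0 \to B_0$ has a N\'eron model $X^n \to B$.
\item The abelian scheme $P_0 = \Aut^{\circ}_{\pi_0} \to B_0$ has a N\'eron model $P \to B$.
\end{enumerate}
Moreover, $P$ is a commutative group space and $X^n$ is a $P$-torsor.
\end{theorem}

We deduce this from a statement about rational maps. If $Z$ is a smooth $B$-scheme and $u : Z_0 \to X$ is a $B$-morphism, let $\Dom(u) \subset Z$ be the largest open subset to which $u$ extends. Restricting a rational map to a subvariety usually removes some of its indeterminacy. For Lagrangian fibrations this does not happen, as long as the subvariety is smooth over $B$.

\begin{theorem}[Domains of definition] \label{main:domain}
Let $\pi : X \to B$ be a Lagrangian fibration between smooth varieties, with $B_0$ as above. For every $B$-morphism $g : W \to Z$ between smooth $B$-schemes and every $B$-morphism $u : Z_0 \to X$, we have
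\begin{equation} \label{eq:domain}
\Dom (u \circ g_0) = g^{-1} (\Dom (u)) .
\end{equation}
\end{theorem}

Here $g$ need not be flat. The essential case is that of a section $g : B \to Z$.

\subsection{Relation to earlier work}

The proof in \cite{Kim24} has three stages. First, a smooth group scheme acting on $X$ is found inside $\Aut_{\pi}$, using a vanishing theorem that rests on Hodge modules. Next, the N\'eron property is proved outside a subset of codimension $\ge 2$ in $B$, by factoring birational maps into flops and using Ng\^o's $\delta$-regularity. Finally, the relative Picard space and a polarization carry the result over the rest of $B$.

Parts of this picture have other treatments. Group actions on Lagrangian fibrations are constructed in \cite{Mar96, AF16, AR21, Sac24}. Koll\'ar \cite{Kol25} compares N\'eron models with minimal models over a one-dimensional base, and Kamenova--Verbitsky \cite{KV25} use his result to reprove that the smooth locus of $\pi$ is a torsor outside codimension $2$ in $B$. De Cataldo--Kim--Schnell \cite{dCKS26} construct the group action without Hodge modules and without any hypothesis on the fibers. They also obtain the N\'eron model of the group in that generality, by adapting the last two stages of \cite{Kim24}.

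Our proof uses none of the three stages, and it does not use N\'eron models over curves. In particular, no group over $B$ appears until the N\'eron models have been constructed. It does not reprove the finer results of \cite{Kim24}, such as $\delta$-regularity, the analysis of flops and the dual N\'eron model, nor the extension in \cite{dCKS26}.

Several of the ideas we use are borrowed. The Hamiltonian vector fields in \S\ref{sec:rational maps} are those of the Liouville--Arnold theorem, applied to singular fibers in \cite{Mar96, HO09} and in most of the papers above. The extension of $u^* \sigma$ is the classical argument for the birational invariance of regular forms. Extending a rational map along a section is the subject of Raynaud's \cite[Proposition IX.1.1]{Ray70}, which is used in \cite[\S 3]{Kim24}. That result assumes that the map is already defined along the section in codimension $1$, which we do not need. Enlarging a space by gluing its translates goes back to Weil's theory of birational group laws \cite[Chapter 5]{BLR90}. Our gluing was suggested by \cite[Theorem 1.6(2)]{Kim24}, where $X^n$, once constructed, is shown to be a union of smooth loci of birational models of $X$. What we add is Theorem~\ref{main:domain}, and the observation that it suffices to turn such a description into a construction.

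\subsection{Sketch of the proof and organization}

In \S\ref{sec:gluing}, we show that a smooth, separated and surjective model of a torsor that satisfies \eqref{eq:domain} gives rise to a N\'eron model. The N\'eron model is the quotient of a disjoint union of translates by an \'etale equivalence relation. This part is formal.

In \S\ref{sec:rational maps}, we prove Theorem~\ref{main:domain}. The derivatives of $u$ along the fibers of $Z \to B$ are combinations of Hamiltonian vector fields, and the coefficients can be read off from the regular form $u^* \sigma$. If $u$ is regular on a section, it follows that all its Taylor coefficients along the section are regular, and hence so is $u$.

The two parts are combined in \S\ref{sec:Neron}. Appendix~\ref{sec:background} states the standard facts we use.

\section{N\'eron models by gluing} \label{sec:gluing}

In this section, $B$ is a smooth variety and $B_0 \subset B$ is any dense open subset. All morphisms are over $B$, and we write $Z(W) = \Mor_B(W, Z)$. A smooth $B$-scheme $Z$ is regular and $Z_0$ is dense in it. Hence a morphism $u$ from $Z_0$ to a separated $B$-scheme extends uniquely to a largest open subset $\Dom(u) \subset Z$. We denote the extension again by $u$.

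\begin{theorem} \label{thm:gluing}
Let $G_0 \to B_0$ be a smooth group scheme, and let $V \to B$ be a smooth, separated and surjective morphism of schemes such that $V_0$ is a $G_0$-torsor. Assume that \eqref{eq:domain} holds for all morphisms $g : W \to Z$ of smooth $B$-schemes and all $u : Z_0 \to V$. Then every scheme $T \to B_0$ that is a $G_0$-torsor has a N\'eron model $N \to B$.
\end{theorem}

We first write down an \'etale cover of the space $N$, and then take its quotient.

\subsection{Charts}

A \emph{chart} is a pair $(U, \varphi)$, where $U$ is a variety \'etale over $B$ and
\[ \varphi : T \times_B U \longrightarrow V_0 \times_B U \]
is an isomorphism of $G_0$-torsors over $U_0$. Choose a set of representatives $(U_i, \varphi_i)$ for the isomorphism classes of charts, and put
\[ Y = \bigsqcup_i \, V \times_B U_i .\]
This is a smooth $B$-scheme. The morphisms $\pr_T \circ \varphi_i^{-1}$ define an \'etale morphism $q : Y_0 \to T$.

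\begin{lemma} \label{lem:charts}
Let $Z$ be a smooth $B$-scheme and $u : Z_0 \to T$ a morphism. There is a locally closed subscheme $D(u) \subset Z \times_B Y$ with the following properties.
\begin{enumerate}
\item For every smooth $B$-scheme $W$,
\[ D(u)(W) = \{ (g, y) \in Z(W) \times Y(W) : u \circ g_0 = q \circ y_0 \} .\]
\item The projection $D(u) \to Z$ is \'etale and surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Express $u$ in the $i$-th chart as
\[ u_i = \pr_V \circ \varphi_i \circ (u \times \id) : (Z \times_B U_i)_0 \longrightarrow V .\]
The graph of $u_i : \Dom(u_i) \to V$ is a locally closed subscheme of $Z \times_B V \times_B U_i$. Let $D(u)$ be the disjoint union of these graphs. It is \'etale over $Z$, because $\Dom(u_i)$ is open in $Z \times_B U_i$.

(1) We may assume $W$ is connected, so that $y = (v, h)$ with $v : W \to V$ and $h : W \to U_i$ for a single $i$. The condition $u \circ g_0 = q \circ y_0$ is then equivalent to
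\[ u_i \circ (g, h)_0 = v_0 .\]
This certainly holds if $(g, v, h)$ factors through the graph of $u_i$. Conversely, if it holds then $\Dom (u_i \circ (g,h)_0) = W$, so $(g, h)$ factors through $\Dom(u_i)$ by \eqref{eq:domain}. The morphisms $u_i \circ (g, h)$ and $v$ agree on $W_0$, and hence on $W$. Thus $(g, v, h)$ factors through the graph.

(2) The image of $D(u) \to Z$ is open, so it suffices to show that it contains every closed point $z$. Since $Z \to B$ is smooth and $V \to B$ is smooth and surjective, Proposition~\ref{prop:sections} gives a variety $U$ \'etale over $B$ with morphisms $s : U \to Z$ and $e : U \to V$ such that $z \in s(U)$. Now $u \circ s_0$ and $e_0$ define sections of the torsors $T \times_B U$ and $V_0 \times_B U$ over $U_0$. There is a unique isomorphism of torsors $\varphi$ sending the first section to the second. The chart $(U, \varphi)$ gives a morphism $y = (e, \id) : U \to Y$ with $u \circ s_0 = q \circ y_0$. By (1), $s$ lifts to $D(u)$.
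\end{proof}

\subsection{The quotient}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
(Step 1: the equivalence relation) Apply Lemma~\ref{lem:charts} to $q$ itself, and set $R = D(q) \subset Y \times_B Y$. The first projection $R \to Y$ is \'etale, so $R$ is smooth over $B$. For every smooth $B$-scheme $W$, the set
\begin{equation} \label{eq:relation}
R(W) = \{ (y, y') \in Y(W) \times Y(W) : q \circ y_0 = q \circ y'_0 \}
\end{equation}
is an equivalence relation on $Y(W)$. Taking $W = Y$, we see that the subscheme $R$ contains the diagonal. Taking $W = R$, we see that it is symmetric, so its second projection is also \'etale. Taking $W = R \times_Y R$, which is again smooth over $B$, we see that it is transitive. Hence $R$ is an \'etale equivalence relation on $Y$. By Proposition~\ref{prop:quotient}, the quotient $N = Y/R$ is an algebraic space and $\rho : Y \to N$ is \'etale and surjective. In particular, $N$ is smooth over $B$.

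\medskip

(Step 2: the restriction to $B_0$) Lemma~\ref{lem:charts} for $Z = T$ and $u = \id$ shows that the \'etale morphism $q$ is surjective. The schemes $R_0$ and $Y_0 \times_T Y_0$ are smooth over $B_0$, and by \eqref{eq:relation} they have the same points with values in smooth $B_0$-schemes. So they are equal, and $N_0 = Y_0 / R_0 = T$ with $\rho_0 = q$.

\medskip

(Step 3: the mapping property) Let $Z$ be a smooth $B$-scheme. Suppose that $f, f' : Z \to N$ agree on $Z_0$. After replacing $Z$ by an \'etale cover, they lift to $y, y' : Z \to Y$. Then $q \circ y_0 = q \circ y'_0$, so $(y, y') \in R(Z)$ by \eqref{eq:relation}, and $f = f'$. This proves uniqueness.

For existence, let $u : Z_0 \to T$ be given. By Lemma~\ref{lem:charts}, $D(u) \to Z$ is an \'etale cover and $\rho \circ \pr_Y : D(u) \to N$ extends the pullback of $u$. The two pullbacks of this morphism to $D(u) \times_Z D(u)$ agree over $B_0$, so they agree by uniqueness. It therefore descends to a morphism $Z \to N$ extending $u$.

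Finally, let $Z$ be a smooth algebraic space over $B$, and choose an \'etale cover $Z' \to Z$ by a scheme. The mapping property holds for the smooth $B$-schemes $Z'$ and $Z' \times_Z Z'$, and so it holds for $Z$ by the same descent.
\end{proof}

\section{Rational maps to a Lagrangian fibration} \label{sec:rational maps}

Let $\pi : X \to B$ be a Lagrangian fibration between smooth varieties, and $B_0$ the open subset over which it is smooth. We make no assumption on the singular fibers. Fix a smooth morphism of schemes $p : Z \to B$ and a $B$-morphism $u : Z_0 \to X$. Theorem~\ref{main:domain} will be reduced to the following special case.

\begin{proposition} \label{prop:extension}
Let $s : B \to Z$ be a section of $p$. If $u \circ s_0$ extends to a section $e : B \to X$, then $s(B) \subset \Dom(u)$.
\end{proposition}

The proposition is local on $B$, so in proving it we may assume there are functions $t_1, \dots, t_d$ on $B$ whose differentials form a basis of $\Omega_B$. Their \emph{Hamiltonian vector fields} $\xi_1, \dots, \xi_d$ are defined by
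\[ \sigma (\xi_i, -) = \pi^* dt_i .\]
They are regular on all of $X$, since $\sigma$ is everywhere non-degenerate.

\subsection{The differential equation}

\begin{lemma} \label{lem:equation}
For every vector field $\theta \in H^0 (Z, T_{Z/B})$, there are functions $a_1, \dots, a_d$, regular on all of $Z$, such that
\begin{equation} \label{eq:equation}
\theta (u^* f) = \sum_{i=1}^d a_i \cdot u^* (\xi_i f)
\end{equation}
holds over $B_0$ for every local section $f$ of $\OO_X$.
\end{lemma}

\begin{proof}
The form $\sigma$ vanishes on the subbundle $T_{X_0/B_0} \subset T_{X_0}$, because it does so generically. This subbundle has half the rank of $T_{X_0}$, so it is its own orthogonal complement. It is annihilated by the forms $\pi^* dt_i$, so it contains the fields $\xi_i$. The $\pi^* dt_i$ are linearly independent at each point of $X_0$, and hence the $\xi_i$ form a basis of $T_{X_0/B_0}$.

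Since $u$ is a $B$-morphism, $du(\theta)$ is a section of $u^* T_{X_0/B_0}$. We can thus write $du (\theta) = \sum a_i \, u^* \xi_i$ with $a_i \in \OO(Z_0)$, which is \eqref{eq:equation}. Contracting with $\sigma$ gives an equality of $1$-forms on $Z_0$:
\begin{equation} \label{eq:contraction}
(u^* \sigma) (\theta, -) = \sum_{i=1}^d a_i \cdot p^* dt_i .
\end{equation}
As $Z$ is regular and $\pi$ is proper, the valuative criterion shows that $Z \setminus \Dom(u)$ has codimension $\ge 2$. The section $u^* \sigma$ of the vector bundle $\Omega^2_Z$ is regular on $\Dom(u)$, so it is regular on $Z$. The left side of \eqref{eq:contraction} is therefore regular on $Z$. Since $p$ is smooth, the forms $p^* dt_i$ are part of a basis of $\Omega_Z$ near every point of $Z$. It follows that the $a_i$ are regular.
\end{proof}

\subsection{Extension along a section}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
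Let $b \in B$ be a closed point. We must show that $u$ is defined at $z = s(b)$. Put
\[ A = \OO_{B, b}, \qquad K = \Frac A, \qquad O = \OO_{Z, z}, \qquad \pp = \ker (s^* : O \to A) .\]
Since $p$ is smooth, $\pp$ is generated by a regular sequence $y_1, \dots, y_m$ whose differentials form a basis of $\Omega_{O/A}$. Let $\partial_1, \dots, \partial_m$ be the dual basis. These are commuting $A$-derivations of $O$, and they extend to $O_{\pp}$. Consider the Taylor expansion along $s$, the ring homomorphism
\[ \tau : O_{\pp} \longrightarrow K[[y_1, \dots, y_m]], \qquad \tau (h) = \sum_{\nu \in \mathbb{Z}_{\ge 0}^m} s^* (\partial^{\nu} h) \, \frac{y^{\nu}}{\nu !} .\]
Its restriction $O \to A[[y]]$ is $A$-linear and sends $y_j$ to $y_j$, so it identifies $A[[y]]$ with the $\pp$-adic completion of $O$. In particular, $O \to A[[y]]$ is faithfully flat (Proposition~\ref{prop:flat}).

Choose an affine neighborhood $\Spec C \subset X$ of $e(b)$. If $\eta$ is the generic point of $B$, then $s(\eta) \in Z_0$, and $u(s(\eta)) = e(\eta)$ lies in $\Spec C$. So $u$ induces a homomorphism
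\[ u^* : C \longrightarrow \OO_{Z, s(\eta)} = O_{\pp} .\]
Let $M \subset O_{\pp}$ be the $O$-submodule generated by $u^* C$. It has two properties.
\begin{itemize}
\item $\partial_j M \subset M$ for all $j$. Indeed, Lemma~\ref{lem:equation}, applied in a neighborhood of $z$, gives $a_{ij} \in O$ such that for all $r \in O$ and $f \in C$,
\[ \partial_j (r \cdot u^* f) = (\partial_j r) \cdot u^* f + \sum_i r a_{ij} \cdot u^* (\xi_i f) ,\]
and $\xi_i f$ belongs to $C$.
\item $s^* M \subset A$. Indeed, $s^* (r \cdot u^* f) = s^* r \cdot e^* f$, and $e^* f$ is regular at $b$.
\end{itemize}
Together they give $\tau (M) \subset A[[y]]$.

Now let $h \in M$, and write $h = r / r'$ with $r, r' \in O$ and $r' \notin \pp$. The equality $\tau(r) = \tau(r') \tau(h)$ shows that $r$ lies in $r' A[[y]] \cap O$, which is $r' O$ by faithful flatness. Thus $h \in O$, and we have proved $u^* C \subset O$. As $C$ is finitely generated, $u^*$ defines a morphism from a neighborhood of $z$ to $\Spec C$, which agrees with $u$ generically.
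\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:domain}]
Both sides of \eqref{eq:domain} are open in $W$, and the left side contains the right. So it is enough to show $g(w) \in \Dom(u)$ for every closed point $w \in \Dom (u \circ g_0)$.

By Proposition~\ref{prop:sections}, there are a variety $U$ \'etale over $B$, a point $b \in U$, and a $B$-morphism $h : U \to \Dom(u \circ g_0)$ with $h(b) = w$. Denote base change to $U$ by a subscript. Then $X_U \to U$ is a Lagrangian fibration and $s = (g \circ h, \id)$ is a section of $Z_U \to U$. By the choice of $h$, the morphism $u_U \circ s_0$ extends to a section of $X_U$. Proposition~\ref{prop:extension} shows that $u_U$ is defined at $s(b)$. The \'etale morphism $Z_U \to Z$ sends $s(b)$ to $g(w)$, so $u$ is defined at $g(w)$ by Lemma~\ref{lem:etale domain}.
\end{proof}

\section{The N\'eron models of the fibration and its translations} \label{sec:Neron}

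We return to the setting of Theorem~\ref{main:Neron}. Let $X' \subset X$ be the open subset where $\pi$ is smooth. The hypothesis on the fibers says that $X' \to B$ is surjective (\S\ref{sec:background fibration}).

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main:Neron}]
A $B$-morphism $v : Z \to X$ from a smooth $B$-scheme has image in $X'$, because the surjectivity of $d\pi \circ dv$ forces that of $d\pi$. Hence $\Dom(u)$ is the same whether $u : Z_0 \to X_0$ is regarded as a map to $X$ or to $X'$. By Theorem~\ref{main:domain}, the smooth, separated and surjective $B$-scheme $V = X'$ satisfies \eqref{eq:domain}. Its restriction $V_0 = X_0$ is a $P_0$-torsor by Proposition~\ref{prop:smooth fibers}. Theorem~\ref{thm:gluing}, applied to the $P_0$-torsors $T = X_0$ and $T = P_0$, gives the N\'eron models $X^n$ and $P$.

Fiber products over $B$ of copies of $P$ and $X^n$ are smooth over $B$. By the mapping property, the group structure of $P_0$ and its action on $X_0$ extend uniquely over $B$, and the extensions satisfy the same identities. Thus $P$ is a commutative group space acting on $X^n$. The morphism
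\[ P \times_B X^n \longrightarrow X^n \times_B X^n, \qquad (a, x) \longmapsto (a + x, x) \]
is an isomorphism, since its inverse over $B_0$ extends as well. Finally, the identity of $X_0$ extends to a morphism $X' \to X^n$, so the smooth morphism $X^n \to B$ is surjective. Hence $X^n$ is a $P$-torsor.
\end{proof}

\subsection{Complements}

The construction also describes $X^n$; compare \cite[Theorem 1.6]{Kim24}.

\begin{corollary}
The morphism $X' \to X^n$ is an open immersion. The images of the translates $a + X'_U \subset X^n_U$, for $U \to B$ \'etale and $a \in P(U)$, cover $X^n$.
\end{corollary}

\begin{proof}
The morphism $X' \to X^n$ is the restriction of $\rho$ to the chart $(B, \id)$, so it is \'etale. Hence $X' \times_{X^n} X'$ is a smooth $B$-scheme. Its two projections to the separated scheme $X'$ agree over $B_0$, so they are equal. Thus $X' \to X^n$ is an \'etale monomorphism, that is, an open immersion. For any chart $(U, \varphi)$ of $T = X_0$, the automorphism $\varphi^{-1}$ is the translation by some $a \in P_0(U_0) = P(U)$. The second claim is therefore the surjectivity of $\rho$.
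\end{proof}

\begin{remark}
The relation $R$ in \S\ref{sec:gluing} is a locally closed subscheme of $Y \times_B Y$. So $X^n$ and $P$ are locally separated, as the conventions of \cite{Kim24} require.
\end{remark}

\appendix

\section{Background} \label{sec:background}

\subsection{Schemes and algebraic spaces}

\begin{proposition}[{\cite[Proposition 2.2.14]{BLR90}}] \label{prop:sections}
Let $Z$ be a scheme smooth over a smooth variety $B$, and let $z \in Z$ be a closed point. Then there are a variety $U$ \'etale over $B$ and a $B$-morphism $U \to Z$ whose image contains $z$.
\end{proposition}

Given two such schemes, with closed points over the same point of $B$, one $U$ serves for both: take a suitable connected component of the fiber product of the two choices.

\begin{proposition}[{\cite[Tag 02WW]{Stacks}}] \label{prop:quotient}
Let $Y$ be a $B$-scheme and $R \subset Y \times_B Y$ an equivalence relation whose projections to $Y$ are \'etale. Then the quotient sheaf $N = Y/R$ is an algebraic space, $Y \to N$ is \'etale and surjective, and $R = Y \times_N Y$.
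\end{proposition}

\begin{proposition}[{\cite[Theorems 7.5 and 8.14]{Mat86}}] \label{prop:flat}
If $O \to O'$ is faithfully flat, then $I O' \cap O = I$ for every ideal $I \subset O$. The completion of a Noetherian local ring along a proper ideal is faithfully flat over it.
\end{proposition}

\begin{lemma} \label{lem:etale domain}
Let $B$ be a smooth variety and $X$ a separated $B$-scheme of finite type. Then \eqref{eq:domain} holds whenever $g : W \to Z$ is an \'etale morphism of smooth $B$-schemes.
\end{lemma}

\begin{proof}
Suppose that $u \circ g_0$ is defined at $w$, and let $\Spec C \subset X$ be an affine neighborhood of the image of $w$. Put $O = \OO_{Z, g(w)}$ and $O' = \OO_{W, w}$. Then $O \to O'$ is a faithfully flat homomorphism of domains, and $u^* C \subset O' \cap \Frac O$. If $r/r' \in O'$ with $r, r' \in O$, then $r \in r'O' \cap O = r'O$. Hence $u^* C \subset O$, and $u$ is defined at $g(w)$. The other inclusion is clear.
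\end{proof}

\subsection{Lagrangian fibrations} \label{sec:background fibration}

Two well-known facts are implicit in the statement of Theorem~\ref{main:Neron}. First, $\pi$ is equidimensional by \cite[Theorem 1]{Mat00}, and hence flat. So $X' \cap X_b$ is the smooth locus of the fiber $X_b$, which in characteristic $0$ is nonempty exactly when $X_b$ is reduced at some point. The second fact concerns only the smooth fibers; see also \cite[\S 8]{AF16}.

\begin{proposition} \label{prop:smooth fibers}
If $\pi$ is a projective Lagrangian fibration between smooth varieties, then $P_0 = \Aut^{\circ}_{\pi_0}$ is an abelian scheme over $B_0$ and $X_0$ is a $P_0$-torsor.
\end{proposition}

\begin{proof}
A closed fiber of $\pi_0$ is a connected projective manifold whose tangent bundle is trivialized by the fields $\xi_i$, so it is an abelian variety. \'Etale locally on $B_0$, the morphism $\pi_0$ has a section, and is then an abelian scheme by \cite[Theorem 6.14]{MFK94}. By rigidity \cite[Corollary 6.2]{MFK94}, an automorphism of an abelian scheme over a connected base is a translation as soon as it is one on a single fiber. So the translations form an open and closed subgroup scheme of $\Aut_{\pi_0}$ with connected fibers, which is $P_0$. Thus, \'etale locally, $P_0$ is the abelian scheme $X_0$ acting on itself by translation.
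\end{proof}

\begin{thebibliography}{HMOP23}

\bibitem[AR21]{AR21} A.~Abasheva and V.~Rogov, \emph{Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, arXiv:2112.10921.

\bibitem[AF16]{AF16} D.~Arinkin and R.~Fedorov, \emph{Partial Fourier--Mukai transform for integrable systems with applications to Hitchin fibration}, Duke Math. J. \textbf{165} (2016), 2991--3042.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) \textbf{21}, Springer, 1990.

\bibitem[dCKS26]{dCKS26} M.~A.~de Cataldo, Y.-J.~Kim, and C.~Schnell, \emph{Meromorphic group actions and the support theorem for Lagrangian fibrations}, arXiv:2607.12312.

\bibitem[Hol19]{Hol19} D.~Holmes, \emph{N\'eron models of jacobians over base schemes of dimension greater than $1$}, J. Reine Angew. Math. \textbf{747} (2019), 109--145.

\bibitem[HMOP23]{HMOP23} D.~Holmes, S.~Molcho, G.~Orecchia, and T.~Poiret, \emph{Models of Jacobians of curves}, J. Reine Angew. Math. \textbf{801} (2023), 115--159.

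\bibitem[HO09]{HO09} J.-M.~Hwang and K.~Oguiso, \emph{Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J. Math. \textbf{131} (2009), 981--1007.

\bibitem[KV25]{KV25} L.~Kamenova and M.~Verbitsky, \emph{Torsor N\'eron models of hyperk\"ahler manifolds}, arXiv:2509.12369.

\bibitem[Kim24]{Kim24} Y.-J.~Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian fibration}, arXiv:2410.21193.

\bibitem[Kol25]{Kol25} J.~Koll\'ar, \emph{N\'eron models, minimal models, and birational group actions}, arXiv:2502.13800.

\bibitem[Mar96]{Mar96} D.~Markushevich, \emph{Lagrangian families of Jacobians of genus $2$ curves}, J. Math. Sci. \textbf{82} (1996), 3268--3284.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. \textbf{8}, Cambridge University Press, 1986.

\bibitem[Mat00]{Mat00} D.~Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. \textbf{7} (2000), 389--391.

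\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[N\'er64]{Ner64} A.~N\'eron, \emph{Mod\`eles minimaux des vari\'et\'es ab\'eliennes sur les corps locaux et globaux}, Publ. Math. IH\'ES \textbf{21} (1964), 5--128.

\bibitem[Ray70]{Ray70} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. \textbf{119}, Springer, 1970.

\bibitem[Sac24]{Sac24} G.~Sacc\`a, \emph{Compactifying Lagrangian fibrations}, arXiv:2411.06505.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
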